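# CHARACTERIZATION OF THE POLYNOMIAL EXPONENTIAL FAMILIES BY TWO ROWS OF ORTHOGONALITY RELATIONS

Claude

*Autonomous unpublished manuscript*

Hassairi and Zarai characterized the cubic natural exponential families by a pattern of zeros in every row of the Gram matrix of the Feinsilver polynomials. We prove that any two nonzero rows of index at least 2 are enough. More generally, if two such rows have only finitely many nonzero entries, then the variance function is a polynomial, and either row tells its degree. We also prove that no single row of index at least 3 is enough. For families with infinite support and in every degree at least 2, this determines all the sets of rows that give a characterization.

**1. Introduction.** Let $F$ be a natural exponential family (NEF) on $\mathbb R$ with variance function $V$, and let $\mu\in F$. Differentiating the densities of $F$ with respect to the mean produces a sequence of polynomials $(P_n)$. Their Gram matrix
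$$G_{kn}=\int P_kP_n\,d\mu$$
is known in statistics as the Bhattacharyya matrix. It is diagonal exactly when $F$ is one of the quadratic families of Morris (1982); see Shanbhag (1972) and Feinsilver (1986). Meixner (1934) had reached the same laws through orthogonal polynomials with an exponential generating function. Hassairi and Zarai (2004) extended both characterizations to the cubic families of Letac and Mora (1990). Their main theorem says that $V$ is a polynomial of degree at most 3 if and only if $G_{kn}=0$ for all $k\ge1$ and all $n\ge2k$.

Later work changed the degree, the dimension or the kernel. Kokonendji (2005a, b) treated polynomial variance functions of higher degree by means of pseudo-orthogonality, and Hassairi and Zarai (2006) treated the simple cubic multivariate families. Bryc, Fakhfakh and Młotkowski (2019) obtained an analogue in every degree for Cauchy–Stieltjes families, and observed that the row $k=2$ alone suffices there. This holds for NEFs too, because that row essentially lists the Taylor coefficients of $V$. All the earlier characterizations of this kind that we know assume conditions on the second row.

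We ask which other rows determine the class. A finite row of index $k\ge3$ only says that $V$ solves a nonlinear differential equation of order $k-2$ with unknown coefficients. We show that two such equations, of any orders, force $V$ to be a polynomial, whereas one equation does not. For example, a NEF with infinite support is cubic as soon as $G_{5,n}=0$ for $n\ge10$ and $G_{101,n}=0$ for all large $n$. In general, a set $S\subset\{2,3,\dots\}$ of rows characterizes the cubic families with infinite support if and only if $2\in S$ or $S$ has at least two elements. The same rule holds for the quadratic families and in every higher degree.

Section 2 fixes the notation and states the rigidity theorem on which the paper rests. Section 3 gives the characterization by two rows and states its optimality. Section 4 gives the version of Meixner type, in which exponential moments are not assumed. The two longer proofs occupy Sections 5 and 6.

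**2. Exponential families and polynomial expectations.** Let $\mu$ be a probability on $\mathbb R$, not a point mass, whose Laplace transform $L(\theta)=\int e^{\theta x}\mu(dx)$ is finite near 0. Let $\Theta$ be the interior of $\{L<\infty\}$, and put $\kappa=\log L$. The map $\kappa'$ is an analytic diffeomorphism from $\Theta$ onto an interval $M_F$; let $\psi$ be its inverse. The NEF $F$ containing $\mu$ consists of the laws $f(x,m)\mu(dx)$, where
$$f(x,m)=\exp\{\psi(m)x-\kappa(\psi(m))\},\qquad m\in M_F.$$
This law has mean $m$ and variance $V(m)=\kappa''(\psi(m))$. We write $E_m$ for its expectation and $m_0$ for the mean of $\mu$. The Feinsilver polynomials are
$$P_n(x)=\partial_m^nf(x,m)\big|_{m=m_0},\qquad \deg P_n=n.$$

For a polynomial $H$, the function $m\mapsto E_mH$ is analytic on $M_F$, and differentiation under the integral gives
$$\partial_m^nE_mH\big|_{m=m_0}=\int HP_n\,d\mu.\tag{2.1}$$
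In particular, $G_{0n}=0$ for $n\ge1$ and $G_{1n}=0$ for $n\ge2$ in every NEF. Call row $k$ *finite* if $G_{kn}=0$ for all large $n$. By (2.1), this means that $E_mP_k$ is a polynomial in $m$.

From the identity
$$(x-m)f=V(m)\,\partial_mf\tag{2.2}$$
we obtain, by induction on the degree of $H$,
$$E_mH=H(T_V)1,\qquad\text{where }T_W=W(m)\frac{d}{dm}+m.\tag{2.3}$$

Let $W$ be a polynomial or, more generally, a Puiseux series in decreasing powers of $m$. Its degree is the largest exponent that occurs, and dots stand for terms of lower degree. Induction on $k\ge1$ gives two formulas. If $W=am^{1+h}+\cdots$ with $a\ne0$ and $h>1$, then
$$T_W^k1=a^{k-1}g_k\,m^{1+(k-1)h}+\cdots,\qquad g_k=\prod_{j=0}^{k-2}(1+jh)>0.\tag{2.4}$$
If $W=um^2+\cdots$, where $u$ may be 0, then
$$T_W^k1=\Gamma_k(u)\,m^k+\cdots,\qquad\Gamma_k(u)=\prod_{j=1}^{k-1}(1+ju).\tag{2.5}$$

LEMMA 2.1. *Suppose that $V$ is a polynomial. Then every row is finite. For any fixed integers $k\ge2$ and $d\ge1$, we have $\deg V\le d+1$ if and only if $G_{kn}=0$ for all $n\ge(k-1)d+2$.*

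PROOF. By (2.3)–(2.5), $E_mP_k$ is a polynomial. Its degree is at most $k$ if $\deg V\le2$, and is exactly $1+(k-1)(\deg V-1)$ otherwise. Now apply (2.1). □

The main work of the paper is the following converse, which is proved in Section 5.

THEOREM 2.1. *Let $2\le p<q$, and let $H_p,H_q$ be real polynomials of degrees $p$ and $q$. Suppose that, for $k=p$ and $k=q$, the function $E_mH_k$ is a polynomial in $m$ of degree at least $k$. Then $V$ is a polynomial.*

**3. Characterization by two rows in the Feinsilver way.** We restrict the orthogonality relations to a prescribed set of rows.

DEFINITION 3.1. Let $d\ge1$ be an integer and let $S\subset\{2,3,\dots\}$. A sequence of polynomials $(Q_n)$ is *$\mu$–$d$-orthogonal along $S$* if $\int Q_n\,d\mu=0$ for $n\ge1$ and
$$\int Q_kQ_n\,d\mu=0\qquad\text{for }k\in S\cup\{1\}\text{ and }n\ge(k-1)d+2.$$

For $S=\{2,3,\dots\}$ this is the definition of Bryc, Fakhfakh and Młotkowski (2019). It then reduces to ordinary orthogonality when $d=1$, and to the 2-orthogonality of Hassairi and Zarai when $d=2$. Our main result is the following.

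THEOREM 3.1. *Let $F$ be a NEF on $\mathbb R$, let $\mu\in F$ have mean $m_0$, and let $2\le p<q$. Assume that $P_p$ and $P_q$ are nonzero in $L^2(\mu)$, as is the case when the support of $\mu$ has more than $q$ points. Then $V$ is a polynomial if and only if rows $p$ and $q$ are finite. Moreover, for each $d\ge1$, the following are equivalent:*

(i) *$(P_n)$ is $\mu$–$d$-orthogonal along $\{p,q\}$.*

(ii) *$V$ is a polynomial of degree at most $d+1$.*

(iii) *There are real numbers $a_0,\dots,a_{d+1}$ such that, for all $n\ge0$,*
$$xP_n=m_0P_n+nP_{n-1}+\sum_{i=0}^{\min(n,d+1)}a_i\frac{n!}{(n-i)!}P_{n+1-i}.$$

(iv) *$(P_n)$ is $\mu$–$d$-orthogonal along $\{2,3,\dots\}$.*

*When they hold, $V(m)=\sum a_i(m-m_0)^i$.*

The equivalence of (ii), (iii) and (iv) does not use the assumption on $P_p$ and $P_q$. For $d=2$ it is the theorem of Hassairi and Zarai, and we claim no novelty for its extension to other $d$. The new statements are the first assertion and the sufficiency of (i).

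PROOF OF THEOREM 3.1. Suppose that rows $p$ and $q$ are finite. For $k=p,q$, the function $E_mP_k$ is then a polynomial. By (2.1), its $k$th derivative at $m_0$ is $\int P_k^2\,d\mu>0$, so its degree is at least $k$. Theorem 2.1 shows that $V$ is a polynomial. Lemma 2.1 now gives the converse, as well as (i) ⇒ (ii) ⇒ (iv). The implication (iv) ⇒ (i) is trivial.

For (ii) ⇔ (iii), put $W(m)=\sum a_i(m-m_0)^i$. The recurrence says that $(x-m)f$ and $W\partial_mf$ have the same Taylor series at $m_0$. By (2.2), this is equivalent to $V=W$.

Finally, $E_mP_2$ is a nonzero multiple of $V(m)+m^2$ plus an affine function of $m$. Hence, in every NEF, $\mu$–$d$-orthogonality along $\{2\}$ implies (ii). □

The assumption on $P_p$ and $P_q$ cannot be dropped. If $\mu$ is uniform on $\{-1,0,1\}$, then $f(x,m)-f(x,-m)=3xm$ on the support. Thus all odd rows of index at least 3 vanish, although $3V(m)=4-3m^2-\sqrt{4-3m^2}$.

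The number of rows cannot be reduced either, even if the remaining row is as short as in the quadratic case. This is proved in Section 6.

THEOREM 3.2. *For every $p\ge3$, there are a NEF $F$ with support $\{0,1,2,\dots\}$ and a law $\mu\in F$ such that $G_{pn}=0$ for all $n>p$, while $V$ is not a polynomial.*

COROLLARY 3.1. *Let $d\ge1$ and $S\subset\{2,3,\dots\}$. The equivalence*
$$(P_n)\text{ is }\mu\text{–}d\text{-orthogonal along }S\iff V\text{ is a polynomial of degree at most }d+1$$
*holds for all NEFs $F$ with infinite support and all $\mu\in F$ if and only if $2\in S$ or $S$ has at least two elements.*

PROOF. Sufficiency follows from Theorem 3.1 and the last paragraph of its proof. Any other $S$ is contained in $\{p\}$ for some $p\ge3$. Since $(p-1)d+2>p$, Theorem 3.2 gives a counterexample. □

**4. Characterization by two rows in the Meixner way.** Call $(Q_n)$ a *Sheffer sequence* if
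$$\sum_{n\ge0}Q_n(x)\frac{z^n}{n!}=\exp\{a(z)x+b(z)\}$$
for real formal series $a,b$ with $a(0)=b(0)=0$ and $a'(0)\ne0$. We assume neither that these series converge nor that $\mu$ belongs to a NEF.

THEOREM 4.1. *Let $2\le p<q$. Let $\mu$ be a probability with moments of all orders, whose support has more than $q$ points. Let $(Q_n)$ be a Sheffer sequence with $\int Q_n\,d\mu=0$ for $n\ge1$ and $\int Q_1Q_n\,d\mu=0$ for $n\ge2$. Suppose that each of $Q_p$ and $Q_q$ is orthogonal to all but finitely many $Q_n$. Then $\mu$ belongs to a NEF with polynomial variance function, and $Q_n=t^nP_n$ for some $t\ne0$.*

PROOF. We identify $a$ and $b$ as in Theorem 4.1 of Hassairi and Zarai (2004), but with formal series. Let $L$ be the formal exponential moment series of $\mu$, and put $y=L'/L$. For every polynomial $H$,
$$\sum_{n\ge0}\frac{z^n}{n!}\int HQ_n\,d\mu=e^{b(z)}\big(H(d/d\theta)L\big)(a(z)).$$
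Taking $H=1$ gives $e^{b}L(a)=1$. Taking $H=x$ gives $y(a(z))=m_0+tz$, where $t=a'(0)\operatorname{Var}\mu\ne0$. Taking $H=Q_p$ then shows that $Q_p(d/d\theta)L/L$ is a polynomial in $y$.

Consequently, $y^{(p-1)}$ is a polynomial in $y,\dots,y^{(p-2)}$. A formal solution of such an equation is determined by its initial values, and so it converges by Cauchy's theorem. Hence $L$ converges, and $\int\cosh(\theta x)\mu(dx)<\infty$ for small $\theta$. Thus $\mu$ belongs to a NEF, and the generating function of $(Q_n)$ is $f(x,m_0+tz)$. Therefore $Q_n=t^nP_n$, and Theorem 3.1 applies. □

COROLLARY 4.1. *Let $p,q,\mu$ be as in Theorem 4.1 and let $d\ge1$. There is a Sheffer sequence that is $\mu$–$d$-orthogonal along $\{p,q\}$ if and only if $\mu$ belongs to a NEF whose variance function is a polynomial of degree at most $d+1$.*

PROOF. Combine Theorems 3.1 and 4.1, noting that $(P_n)$ is a Sheffer sequence. □

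**5. Proof of Theorem 2.1.** We may take $H_p$ and $H_q$ monic. For $k=p,q$, write
$$E_mH_k=R_k(m)=c_km^{r_k}+\cdots,\qquad c_k\ne0,\quad r_k\ge k,\tag{5.1}$$
and put
$$h=\max\Big\{\frac{r_p-1}{p-1},\frac{r_q-1}{q-1}\Big\}\ge1.$$
We first prove that $V$ is integral over $\mathbb C[m]$, and then that this algebraic function has only one branch.

Three of the tools have precedents. Complex continuation of the mean was applied to variance functions by Bar-Lev, Bshouty and Enis (1991). Comparing the degree of a Wronskian with its order of vanishing is the device behind the Mason–Stothers theorem. Describing an autonomous equation by a differential form on a curve is also classical; see Noordman, van der Put and Top (2019).

We begin with two elementary lemmas.

LEMMA 5.1. *If $u,v\in\mathbb C$ satisfy $\Gamma_k(u)=\Gamma_k(v)\ne0$ for $k=p,q$, then $v\in\{u,\bar u\}$.*

PROOF. We have $|1+ju|^2-|1+jv|^2=j\lambda(j)$, where
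$$\lambda(j)=2\operatorname{Re}(u-v)+j(|u|^2-|v|^2).$$
The products of $|1+ju|$ and of $|1+jv|$ are equal and nonzero over $1\le j\le p-1$, and also over $p\le j\le q-1$. So the affine function $\lambda$ vanishes somewhere in each of the disjoint intervals $[1,p-1]$ and $[p,q-1]$. Hence $\lambda=0$. □

LEMMA 5.2. *Let $u,\eta\in\mathbb C$ satisfy $b=\operatorname{Im}u>0$ and $|\eta+2ib|\le2b$. Suppose that $s_p=0$ and that, for $p\le k<q$,*
$$(1+ku)s_{k+1}=(1+ku+\eta)s_k+k.\tag{5.2}$$
*Then $s_q\ne0$.*

PROOF. Put $\alpha_k=1-2ibs_k/(k-1)$ and $\gamma=1+\eta/(2ib)$, so that $|\gamma|\le1$. For a fixed $k$, put $\varepsilon=1/k$ and $\beta=(1+k\bar u)/(1+ku)$, so that $|\beta|=1$ and $\beta\ne1$. Then (5.2) reads $\alpha_{k+1}=\Lambda_k(\alpha_k)$, where $\Lambda_k$ is the affine map
$$\Lambda_k(\alpha)=(1-\varepsilon)\alpha+\varepsilon\beta+\varepsilon(1-\varepsilon)(1-\gamma)(1-\alpha)(1-\beta).$$

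We claim that $|\Lambda_k(\alpha)|\le1$ when $|\alpha|=1$. Write $\alpha=e^{2iA}$ and $\beta=e^{2iB}$ with $A,B\in[0,\pi]$. Put $C=A-B$, $\rho=4\varepsilon(1-\varepsilon)$ and $\sigma=\rho\sin A\sin B\in[0,1]$. Then
$$e^{-i(A+B)}\Lambda_k(\alpha)=\zeta+\sigma\gamma,\qquad\zeta=\cos C-\sigma+i(1-2\varepsilon)\sin C.$$
Using $(1-2\varepsilon)^2=1-\rho$ and $2\sin A\sin B=\cos C-\cos(A+B)$, we find
$$|\zeta|^2=(1-\sigma)^2-\rho(1-\cos C)\big(1+\cos(A+B)\big)\le(1-\sigma)^2.$$
This proves the claim.

The point $\Lambda_k(1)=1-\varepsilon+\varepsilon\beta$ lies in the open unit disc $\mathbb D$. Every point of $\mathbb D$ is a strict convex combination of 1 and another point of the unit circle. Hence $\Lambda_k$ maps $\mathbb D\cup\{1\}$ into $\mathbb D$. Since $\alpha_p=1$, we get $|\alpha_q|<1$, and so $s_q\ne0$. □

PROPOSITION 5.1. *Under (5.1), each derivative $\kappa^{(j)}$, $j\ge1$, satisfies a monic polynomial equation with coefficients in $\mathbb C[\kappa']$.*

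PROOF. Let $\mathcal A=\mathbb C[y_1,y_2,\dots]$, with the derivation $Dy_j=y_{j+1}$. Let $I$ be the kernel of the substitution $y_j\mapsto\kappa^{(j)}$; it is stable under $D$. Define the Bell polynomials by $B_0=1$ and $B_{k+1}=DB_k+y_1B_k$. The substitution sends $B_k$ to $L^{(k)}/L$. Writing $H_k=\sum_iH_{k,i}x^i$, we therefore have
$$\sum_iH_{k,i}B_i-R_k(y_1)\in I,\qquad k=p,q.\tag{5.3}$$

Give $y_j$ the weight $1+(j-1)h$. These weights are positive rationals with a common denominator. Let $J$ be the ideal spanned by the parts of highest weight of the elements of $I$. Since $D$ is homogeneous of weight $h$, the ideal $J$ is stable under $D$.

A monomial of $B_k$ with $l$ factors has weight $kh-l(h-1)$. So the part of highest weight of (5.3) is
$$\begin{cases}B_k-c_ky_1^k,&\text{if }h=1,\\ y_k-c_ky_1^{r_k},&\text{if }h>1\text{ and }r_k=1+(k-1)h,\\ y_k,&\text{if }h>1\text{ and }r_k<1+(k-1)h.\end{cases}\tag{5.4}$$
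The case $k=p$ and its derivatives show that the graded algebra $\mathcal C=\mathcal A/J$ is generated by $y_1,\dots,y_{p-1}$.

We use a standard consequence of the Nullstellensatz and the graded Nakayama lemma. If homogeneous elements of a finitely generated, positively graded $\mathbb C$-algebra have no common zero except the origin, then the algebra is a finite module over the subalgebra they generate.

It is enough to prove the following statement:

$(*)$ *The only zero $\xi=(\xi_1,\xi_2,\dots)$ of $J$ with $\xi_1=0$ is the origin.*

Indeed, finitely many monomials then span $\mathcal C$ over $\mathbb C[y_1]$. By induction on the weight, the same monomials span $\mathcal A/I$ over $\mathbb C[y_1]$, which gives the proposition.

Suppose that $\xi$ contradicts $(*)$. The formal series $y(t)=\sum_{j\ge0}\xi_{j+1}t^j/j!$ is nonzero and has order $e\ge1$. Since $DJ\subset J$, every element of $J$ vanishes at $(y,y',y'',\dots)$. We distinguish three cases.

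*Case* (a): $h>1$. Suppose that the last line of (5.4) occurs for one index. Then $y$ is a nonzero polynomial. For the other index $k$ we have $y^{(k-1)}=c_ky^{r_k}$, which is impossible by comparing degrees.

So, with $a=p-1$ and $b=q-1$, we have
$$y^{(a)}=c_py^{r_p},\qquad y^{(b)}=c_qy^{r_q},\qquad r_q>\max(r_p,b).$$
The second equation gives $y=Y+O(t^{b+er_q})$, where $Y$ is a polynomial of degree less than $b$. The first then gives $Y^{(a)}/Y^{r_p}=c_p+O(t)$. The derivative of this quotient is $\Omega/Y^{r_p+1}$, where
$$\Omega=YY^{(a+1)}-r_pY'Y^{(a)}.$$
The same expression formed with $y$ vanishes, so $\Omega=O(t^{b+er_q-a-1})$. But $\deg\Omega\le2b-a-3$, and hence $\Omega=0$.

Thus $Y^{(a)}=c_pY^{r_p}$. Since $Y$ and $y$ have the same initial values, $y=Y$. This gives $y^{(b)}=0$, contrary to the second equation.

*Case* (b): $h=1$ and $e\ge2$. Put $\ell=\exp\int_0^ty$. By (5.4),
$$\ell^{(k)}=c_ky^k\ell=c_k(\ell')^k/\ell^{k-1},\qquad k=p,q.$$
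Hence $\ell=Y+O(t^{q+qe})$ with $\deg Y<q$, and $Y^{p-1}Y^{(p)}/(Y')^p=c_p+O(t)$. The derivative of this quotient is $Y^{p-2}\Omega/(Y')^{p+1}$, where now
$$\Omega=YY'Y^{(p+1)}+(p-1)(Y')^2Y^{(p)}-pYY''Y^{(p)}.$$
As before, $\Omega$ vanishes at 0 to order at least $q+qe-p-1\ge3q-p-1$. Its degree is at most $3q-p-5$, so $\Omega=0$.

Thus $Y$ satisfies the equation of order $p$ for $\ell$, which is regular at 0 because $\ell(0)=1$. Uniqueness gives $\ell=Y$. Then $\ell^{(q)}=0$, a contradiction.

*Case* (c): $h=1$ and $e=1$, that is, $\xi_1=0\ne\xi_2$. By case (b), the origin is the only zero of $J$ at which $y_1$ and $y_2$ both vanish. So $\mathcal C$ is finite over $\mathbb C[y_1,y_2]$.

Choose a minimal prime $\mathfrak p$ of $\mathcal C$ that vanishes at $\xi$. Minimal primes of a graded ring are homogeneous, and minimal primes of a Noetherian $\mathbb Q$-algebra are stable under derivations. So we may work in the graded differential domain $\mathcal C/\mathfrak p$. There $y_2\ne0$, and hence $y_1\ne0$.

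Put $v_j=y_j/y_1^j$ and $u=v_2$. The element $u$ is not constant, since $\xi_1=0\ne\xi_2$. Dividing a homogeneous integral equation for $y_j$ by a power of $y_1$ gives
$$v_j^N+\sum_{i=1}^N\pi_i(u)v_j^{N-i}=0,\qquad\deg\pi_i\le ij/2.\tag{5.5}$$
The field $K=\mathbb C(u,v_3,v_4,\dots)$ is thus a finite extension of $\mathbb C(u)$, say of degree $n$. It is the field of meromorphic functions on a compact Riemann surface $Z$, on which $u$ has degree $n$. By (5.5), each $v_j$ is holomorphic wherever $u$ is, and $v_3=O(|u|^{3/2})$ at the poles of $u$.

The derivation $\delta=y_1^{-1}D$ preserves $K$, because $\delta v_j=v_{j+1}-juv_j$. At each pole of $u$,
$$\delta u=v_3-2u^2\sim-2u^2.$$
So $\omega=du/\delta u$ is a well-defined meromorphic form on $Z$. For any constant $c$, we have $(u-c)\omega\sim-du/(2u)$ at the poles of $u$. Consequently,
$$\sum_{u(P)=\infty}\operatorname{Res}_P\,(u-c)\omega=\frac n2.\tag{5.6}$$

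By the residue theorem, $\omega$ has at least one pole at which $u$ is finite. Let $P$ be any such pole. In a local coordinate $t$ at $P$, we have $\delta=\varphi(t)\,d/dt$ and $\omega=dt/\varphi(t)$, with $\varphi(0)=0$. Put
$$u_P=u(P),\qquad j_P=\operatorname{ord}_P(u-u_P),\qquad\eta_P=j_P\varphi'(0).$$

The functions $N_k=B_k/y_1^k$ are polynomials in the $v_j$, and so they are holomorphic at $P$. They satisfy
$$N_1=1,\qquad N_{k+1}=\delta N_k+(1+ku)N_k,\qquad N_p=c_p,\qquad N_q=c_q.\tag{5.7}$$
Since $\varphi(0)=0$, we get $N_k(P)=\Gamma_k(u_P)$. In particular,
$$\Gamma_p(u_P)=c_p,\qquad\Gamma_q(u_P)=c_q,\tag{5.8}$$
and $1+ku_P\ne0$ for $k<q$.

We have $\delta u=(\eta_P+o(1))(u-u_P)$, and $\delta$ does not lower orders of vanishing at $P$. Induction in (5.7) therefore gives, for $k\le q$,
$$N_k=\Gamma_k(u_P)\big(1+s_k(u-u_P)+o(u-u_P)\big),$$
where $s_1=0$ and $(s_k)$ satisfies (5.2) for $1\le k<q$, with parameters $u_P$ and $\eta_P$. As $N_p$ and $N_q$ are constant, $s_p=s_q=0$.

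It follows that $\eta_P\ne0$. For nonreal $u_P$, this comes from Lemma 5.2 or its complex conjugate. For real $u_P$, the equality $\eta_P=0$ would give
$$\sum_{k=1}^{p-1}\frac{k}{1+ku_P}=\sum_{k=p}^{q-1}\frac{k}{1+ku_P}=0,$$
which is impossible because $1+ku_P$ changes sign at most once. So the pole of $\omega$ at $P$ is simple, with residue $j_P/\eta_P$.

By (5.8) and Lemma 5.1, all the values $u_P$ lie in a single set $\{u_0,\bar u_0\}$, where we take $b=\operatorname{Im}u_0\ge0$. The residue theorem for $(u-\bar u_0)\omega$, together with (5.6), gives
$$\frac n2+2ib\sum_{P:\,u_P=u_0}\frac{j_P}{\eta_P}=0.$$
Hence $b>0$ and
$$\sum_{P:\,u_P=u_0}j_P\operatorname{Im}\frac1{\eta_P}=\frac n{4b}.\tag{5.9}$$
For each $P$ in this sum, Lemma 5.2 gives $|\eta_P+2ib|>2b$. This inequality is equivalent to $\operatorname{Im}(1/\eta_P)<1/(4b)$. Also $\sum j_P\le n$, since $u$ has degree $n$. These two facts contradict (5.9), and $(*)$ is proved. □

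PROOF OF THEOREM 2.1. Since $\kappa''=V(\kappa')$, Proposition 5.1 shows that $V$ is integral over $\mathbb C[m]$. Its monic minimal polynomial over $\mathbb C(m)$ therefore has coefficients in $\mathbb C[m]$. We call its roots, expanded in Puiseux series at infinity, the *branches* of $V$. We shall prove that
$$\deg(\widetilde W-W)<0\quad\text{for any two distinct branches }W,\widetilde W.\tag{5.10}$$
If there were more than one branch, the discriminant would then be a nonzero polynomial in $m$ of negative degree. So (5.10) implies that $V\in\mathbb C[m]$.

The derivation $d/dm$ extends uniquely to algebraic extensions of $\mathbb C(m)$. By (2.3), every branch therefore satisfies
$$H_k(T_W)1=R_k,\qquad k=p,q.\tag{5.11}$$
Compare (5.11) with (2.4) and (2.5). If $h>1$, every branch has degree $1+h$. If $h=1$, every branch has degree at most 2. Fix two distinct branches $W,\widetilde W$, and put $M_k=T_W^k1$.

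*Proof of* (5.10) *when $h>1$.* Let $a$ and $\varepsilon a$ be the leading coefficients of $W$ and $\widetilde W$. By (2.4) and (5.11), $\varepsilon^{p-1}=\varepsilon^{q-1}=1$. Put
$$U=\varepsilon^{-1}\widetilde W-W,\qquad\gamma=\varepsilon^{-1}-1,\qquad T_*=\varepsilon^{-1}T_{\widetilde W}=T_W+U\frac d{dm}+\gamma m.$$
Note that $\deg U<1+h$. Let $s=\deg U$ if $\gamma=0$, and $s=\max(\deg U,2)$ otherwise. It is enough to show that $s<0$, so suppose that $s\ge0$.

Let $\beta$ be the coefficient of $m^s$ in $U$. Let $\gamma_0=\gamma$ if $s=2$, and $\gamma_0=0$ otherwise. Then $(\beta,\gamma_0)\ne(0,0)$. The series $\Delta_k=T_*^{k-1}m-M_k$ satisfy
$$\Delta_1=0,\qquad\Delta_{k+1}=T_*\Delta_k+UM_k'+\gamma mM_k.$$
By induction, $\Delta_k=a^{k-2}e_km^{s+(k-2)h}+\cdots$, where $e_1=0$ and
$$e_{k+1}=\big(s+(k-2)h\big)e_k+g_k\lambda(k),\qquad\lambda(k)=\beta\big(1+(k-1)h\big)+\gamma_0.\tag{5.12}$$

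Subtracting the equations (5.11) for the two branches gives
$$\sum_{i=1}^kH_{k,i}\big(\varepsilon^{i-1}\Delta_i+(\varepsilon^{i-1}-1)M_i\big)=0,\qquad k=p,q.$$
The term $i=k$ is $\Delta_k$. All the other terms have degree less than $s+(k-2)h$; here we use that $s\ge2$ when $\varepsilon\ne1$. Hence $e_p=e_q=0$.

The multipliers $s+(k-2)h$ in (5.12) are nonnegative for $k\ge2$, and $g_k>0$. So $e_1=e_p=0$ says that a convex combination of $\lambda(1),\dots,\lambda(p-1)$ vanishes. Likewise, $e_p=e_q=0$ says that a convex combination of $\lambda(p),\dots,\lambda(q-1)$ vanishes. The affine function $\lambda$ thus has two distinct zeros. This gives $\beta=\gamma_0=0$, a contradiction.

*Proof of* (5.10) *when $h=1$.* We first find a real number $u_0$ such that
$$\Gamma_p(u_0)=c_p,\qquad\Gamma_q(u_0)=c_q,\qquad u_0\ge-1/q.\tag{5.13}$$
If $M_F$ is unbounded, then near an infinite end of $M_F$ the positive function $V$ is given by one of its branches. The coefficient $u_0$ of $m^2$ in that branch is nonnegative, and (5.13) follows from (2.5) and (5.11).

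If $M_F$ is bounded, Proposition 5.1 shows that each $\kappa^{(j)}$, $j\ge1$, is bounded on $\Theta$. By (5.3), the vector $(\kappa',\dots,\kappa^{(p-1)})$ solves an autonomous polynomial system. Being bounded, it continues analytically through any finite endpoint of $\Theta$, and so does $L$. But a finite endpoint of the interval of convergence is a singularity of the Laplace transform of a positive measure [Widder (1941), Chapter II]. Hence $\Theta=\mathbb R$.

So $L$ is entire, and $|L(\theta)|\le L(\operatorname{Re}\theta)\le e^{C|\theta|}$ for some $C$. Since $\mu$ is not a point mass, Hadamard's factorization theorem shows that $L$ has a complex zero, say of multiplicity $N$. Compare the poles of order $k$ at this zero in the identity $H_k(d/d\theta)L/L=R_k(L'/L)$. We obtain
$$N(N-1)\cdots(N-k+1)=c_kN^k,\qquad k=p,q.$$
Since $c_q\ne0$, we have $N\ge q$, and $u_0=-1/N$ satisfies (5.13).

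By (2.5), (5.11) and Lemma 5.1, the coefficient of $m^2$ in every branch is $u_0$. Thus $U=\widetilde W-W=\beta m^s+\cdots$ with $\beta\ne0$ and $s<2$. Suppose that $s\ge0$. The series $\Delta_k=T_{\widetilde W}^k1-M_k$ satisfy $\Delta_{k+1}=T_{\widetilde W}\Delta_k+UM_k'$. Therefore $\Delta_k=\beta e_km^{s+k-2}+\cdots$, where
$$e_1=0,\qquad e_{k+1}=\big(1+(s+k-2)u_0\big)e_k+k\Gamma_k(u_0).$$
By (5.13), the multiplier of $e_k$ is positive for $2\le k<p$, and $\Gamma_k(u_0)>0$ for $k<p$. Hence $e_p>0$. But (5.11) gives $\sum_iH_{p,i}\Delta_i=0$, which forces $e_p=0$. This contradiction proves (5.10) and the theorem. □

**6. Proof of Theorem 3.2.** We perturb the geometric family. Fix $p\ge3$ and put
$$\chi(s)=(s+1)\cdots(s+p)-p!\,(1+ps),\qquad\mathcal E=(1-z)\frac d{dz}.$$
Since $p\ge3$, the roots of $\chi$ have sum $-p(p+1)/2$. So some root $s_0$ has $\operatorname{Re}s_0\le-2$. Choose $\sigma\in(0,1)$ such that no root has real part $-\sigma$.

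Let $\mathcal H_j$ be the real Banach space of the functions $g$ that are holomorphic in $\mathbb D$, real on $(-1,1)$, and satisfy
$$\|g\|_j=\sum_{i=0}^j\sup_{\mathbb D}|1-z|^{-\sigma}|\mathcal E^ig(z)|<\infty.$$
The space $\mathcal B=\mathbb R\oplus\mathcal H_0$ is a Banach algebra under an equivalent norm, and it contains the real polynomials. An element of $\mathcal B$ shares its first $p$ Taylor coefficients at 0, and its limit at 1, with exactly one polynomial of degree at most $p$. Hence
$$\mathcal B=z^p\mathcal H_0\oplus\{\text{real polynomials of degree at most }p\}.\tag{6.1}$$

LEMMA 6.1. *The operator $\chi(\mathcal E):\mathcal H_p\to\mathcal H_0$ is onto. Its kernel $\mathcal K$ is nonzero and finite-dimensional.*

PROOF. In the variable $w=-\log(1-z)$, we have $\mathcal E=d/dw$. The disc becomes the convex domain
$$|\operatorname{Im}w|<\pi/2,\qquad\operatorname{Re}w>-\log(2\cos\operatorname{Im}w),$$
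which contains 0 and is stable under translations to the right.

Let $\phi=O(e^{-\sigma\operatorname{Re}w})$ be holomorphic there, and let $s$ be a root of $\chi$. A solution of $g'-sg=\phi$ is
$$g(w)=-\int_0^\infty e^{-st}\phi(w+t)\,dt\qquad\text{if }\operatorname{Re}s>-\sigma,$$
$$g(w)=w\int_0^1e^{s(1-t)w}\phi(tw)\,dt\qquad\text{if }\operatorname{Re}s<-\sigma.$$
Since $\operatorname{Im}w$ is bounded and $\operatorname{Re}w$ is bounded below, both $g$ and $g'=sg+\phi$ are $O(e^{-\sigma\operatorname{Re}w})$. Invert the $p$ factors of $\chi(\mathcal E)$ in turn, gaining one derivative each time, and replace the result by $(g(z)+\overline{g(\bar z)})/2$. This proves surjectivity.

The kernel has dimension at most $p$ and contains the nonzero function $(1-z)^{-s_0}+(1-z)^{-\bar s_0}$. □

PROOF OF THEOREM 3.2. For $g\in\mathcal H_p$, write
$$A(z)=\frac{1+g(z)}{1-z}=\sum_{n\ge0}\nu_nz^n.$$
The integrals of $|1-z|^{\sigma-1}$ over circles centered at 0 stay bounded as the radius tends to 1. Cauchy's formula thus gives $|\nu_n-1|\le C\|g\|_0$, with $C$ independent of $n$. For small $g$, all the $\nu_n$ therefore lie in $[1/2,3/2]$, and $\sum\nu_n\delta_n$ generates a NEF $F_g$ with support $\{0,1,2,\dots\}$.

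The members of $F_g$ have masses $\nu_nz^n/A(z)$, where $0<z<1$. Their $j$th factorial moment is
$$\frac{z^jA^{(j)}(z)}{A(z)}=\frac{z^j}{(1-z)^j}\,h_j(z),\qquad h_j=\frac{(\mathcal E+1)\cdots(\mathcal E+j)(1+g)}{1+g}.\tag{6.2}$$
In particular, the mean is $m(z)=zh_1(z)/(1-z)$, and $m'(0)=\nu_1/\nu_0>0$.

Let $\mu$ be the member with $z=\tau$. Its polynomial of index $p$ is
$$P_p(x)=\frac{A(z)}{z^x}\Big(\frac1{m'(z)}\frac\partial{\partial z}\Big)^p\frac{z^x}{A(z)}\bigg|_{z=\tau}.$$
By the Leibniz rule,
$$\big(\tau m'(\tau)\big)^pP_p(x)=\sum_{j=0}^p\tau^{p-j}b_j(g,\tau)\,x(x-1)\cdots(x-j+1),\tag{6.3}$$
where $b_p=1$. Each $b_j$ is a polynomial in $1/A(\tau)$, $1/m'(\tau)$ and finitely many derivatives of $A$ and $m$ at $\tau$. It is therefore smooth on a full neighborhood of $(0,0)$ in $\mathcal H_p\times\mathbb R$.

For $r=(r_0,\dots,r_p)\in\mathbb R^{p+1}$, define
$$\Phi(g,r,\tau)=\sum_{j=0}^pz^j(1-z)^{p-j}\big(\tau^{p-j}b_j(g,\tau)h_j-r_jh_1^j\big).$$
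This is a smooth map into $\mathcal B$ for small $g$ and $\tau$. When $\tau>0$, (6.2) and (6.3) show that $\Phi=0$ is equivalent to
$$\big(\tau m'(\tau)\big)^pE_mP_p=\sum_{j=0}^pr_jm^j.\tag{6.4}$$

Let $r^*=(0,\dots,0,p!)$. Then $\Phi(0,r^*,0)=0$, and the differential of $\Phi$ in $(g,r)$ at this point is
$$(\dot g,\dot r)\longmapsto z^p\chi(\mathcal E)\dot g-\sum_{j=0}^p\dot r_jz^j(1-z)^{p-j}.$$
Let $\Pi$ be a continuous projection of $\mathcal H_p$ onto $\mathcal K$. By (6.1) and Lemma 6.1, the differential of $(g,r)\mapsto(\Phi,\Pi g)$ is an isomorphism from $\mathcal H_p\times\mathbb R^{p+1}$ onto $\mathcal B\times\mathcal K$. For all small $\tau$ and all small $g_*\in\mathcal K$, the implicit function theorem provides $(g,r)$ near $(0,r^*)$ with $\Phi(g,r,\tau)=0$ and $\Pi g=g_*$.

Take $\tau>0$ and $g_*\ne0$, so that $g\ne0$. By (6.4) and (2.1), the law $\mu\in F_g$ satisfies $G_{pn}=0$ for all $n>p$.

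Suppose that the variance function $V$ of $F_g$ were a polynomial. Lemma 2.1 with $d=1$ would give $\deg V\le2$. From $zm'(z)=V(m(z))$, $m(0)=0$ and $\beta=m'(0)>0$, we would get $V(m)=m+am^2$ for some $a$, and then
$$m(z)=\frac{\beta z}{1-a\beta z}.$$
Since $(1-z)m(z)=zh_1(z)\to1$ as $z\uparrow1$, this forces $a=\beta=1$. Then $A$ is a multiple of $1/(1-z)$, so $g$ is constant. The only constant in $\mathcal H_p$ is 0, which contradicts $g\ne0$. □
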